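\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Field}{\mathbb{F}}
\newcommand{\mean}{\mathbb{E}}
\newcommand{\SC}{\operatorname{SC}}
\newcommand{\Dist}{\operatorname{Dist}}

\title{Steering Voters\\and the Euclidean Distortion of IRV}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the \emph{Euclidean distortion} of Instant-Runoff Voting (IRV): the worst-case ratio between the social cost of the winner and that of the best candidate, when voters and candidates are points of $\Reals^d$.
Skowron and Elkind [2017] bounded the distortion by $O(\log m)$ for $m$ candidates and raised the Euclidean case as an open question.
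Anagnostides, Fotakis, and Patsilinakos [2022] then obtained $O(d \log\log m)$.
The lower bounds in both papers use non-Euclidean metrics.
In this paper, we show that the Euclidean distortion of IRV is $\Theta(\min\{d, \log m\})$ for all $d$ and $m$.
The main step is the lower bound.
It has a parallel in the analysis of \emph{Super Condorcet Winners} by de Panafieu, Durand, and Perarnau [2026]: when plurality scores are balanced, small groups of voters can dictate the order of eliminations.
We place such voters in Euclidean space so that they do this sincerely.
The construction requires many partitions of the electorate that are all linearly separated with a constant margin.
We prove that nested partitions cannot have this property, and we obtain suitable ones from algebraic curves over a fixed finite field.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

The \emph{distortion} of a voting rule measures what is lost by electing a candidate from rankings alone.
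Voters and candidates are points of a metric space, each voter ranks the candidates by distance, and the cost of a candidate is its total distance to the voters.
The distortion is the largest possible ratio between the cost of the winner and the optimal cost \cite{abeps}.

The standard setting of spatial voting theory is \emph{Euclidean}: each of the $d$ coordinates represents an issue.
It is thus natural to ask how the distortion of a rule depends on~$d$.
For Plurality and Borda, the dimension is irrelevant, since their worst cases already occur on the line \cite{abeps,afp}.

Instant-Runoff Voting (IRV), also known as single-winner STV, behaves differently.
Skowron and Elkind \cite{se} proved that its distortion in general metric spaces lies between $\Omega(\sqrt{\log m})$ and $O(\log m)$, where $m$ is the number of candidates, and asked what happens in Euclidean spaces of low dimension.
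Anagnostides, Fotakis, and Patsilinakos \cite{afp} proved upper bounds of $15$ on the line and $O(d \log\log m)$ in dimension~$d$.
To our knowledge, no unbounded lower bound was known for Euclidean instances, even in unrestricted dimension.
In particular, it was conceivable that IRV had constant distortion on all of them.

Our lower bound has a parallel in a result on a different topic.
A \emph{Super Condorcet Winner}, introduced by Durand \cite{durand}, is a candidate with an above-average plurality score in every subset of at least two candidates containing it.
IRV can never eliminate such a candidate.
De Panafieu, Durand, and Perarnau \cite{pdp} showed that in large random electorates this is essentially the only protection against coalitional manipulation.
Scores there are nearly balanced, so a few manipulators can choose the order of eliminations and keep every opponent just above their target.
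We use a similar mechanism for distortion, where ballots are no longer free: a voter casts a given ballot only if she is suitably located, and her location enters the social cost.

\subsection{Contributions}

We prove that the distortion of IRV with $m$ candidates in $\Reals^d$ is
\[
\Theta\bigl(\min\{d, \log m\}\bigr),
\]
with absolute constants and for every way of breaking ties.

Our main contribution is the lower bound.
We first show that a small minority of \emph{steering voters} can lead IRV through a long sequence of groups of candidates, each farther from the electorate than the previous one.
We then reduce the placement of all voters and candidates in Euclidean space to a question on linearly separated partitions.
For nested partitions, which arise in tree constructions, we prove that this reduction loses a square root.
We avoid the loss with partitions into parallel lines over a function field.
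The resulting instances have dimension $O(\log m)$ and distortion $\Omega(\log m)$, so IRV is as bad in Euclidean space as in any metric space, up to a constant factor.

The matching upper bound is the easier half.
It combines the averaging condition that defines Super Condorcet Winners with a volume argument, and it confirms the Euclidean case of a conjecture in \cite{afp}.

\subsection{Related Work}

Metric distortion is surveyed in \cite{survey}.
The best deterministic rules have distortion~$3$ \cite{ghs,kk}.
For randomized rules, the optimum is at least $2.1126$ \cite{cr}, and recent work comes close to this value \cite{cai}.
These results concern the design of good rules, whereas we analyze a rule already used in public elections.

The closest works are \cite{se,afp}.
Their lower bounds, $\Omega(\sqrt{\log m})$ and its refinement in terms of doubling dimension, use a metric built on a tree.
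From them we take the plan of moving a large group of voters away from the optimal candidate, one layer of candidates at a time.
Our upper bound also follows their strategy of tracking how the support of central voters spreads, and the use of a covering argument for this purpose is due to \cite{afp}.

The algebraic part uses known ideas from complexity theory.
Testing a point--line incidence by a random reduction is the protocol for integer inner product of Chattopadhyay, Lovett, and Vinyals \cite{clv}.
Turning a cheap protocol into vectors of bounded norm is standard \cite{ls}.
Using curves with many points to multiply over a fixed alphabet goes back to Chudnovsky and Chudnovsky \cite{cc}, and Rubinstein \cite{rubinstein} applied it to nearest-neighbor search.
The only deep result we invoke is the tower of Garcia and Stichtenoth \cite{gs}.

\subsection{Limitations}

Our constants are far from optimal, and the lower bound gives no information for small dimensions such as $d=2$ or $d=3$.
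Its instances have exponentially many candidates in~$d$, which the upper bound shows to be unavoidable.
The result describes the worst case of IRV under sincere voting, and should not be read as a prediction about typical elections.

\subsection{Roadmap}

Section~\ref{sec:framework} sets up the model.
Section~\ref{sec:upper} proves the upper bound.
Section~\ref{sec:steering} shows how to steer IRV and reduces the lower bound to the existence of certain families of partitions.
Section~\ref{sec:ladders} constructs these families and derives the main result.
Section~\ref{sec:future} lists open questions.

\section{Framework}\label{sec:framework}

We write $[k] = \{1, \ldots, k\}$, and we use $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product.

An \emph{instance} in dimension $d$ consists of a set $V$ of $n \geq 1$ voters, a finite set $C$ of candidates, and a position in $\Reals^d$ for each of them, denoted by $p_v$ or $p_c$.
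Each voter $v$ has a strict ranking of $C$ in which $c$ is above $c'$ whenever $\|p_v - p_c\| < \|p_v - p_{c'}\|$.
Equidistant candidates may be ranked in any order.
The \emph{social cost} of a candidate~$c$ is
\[
\SC(c) = \sum_{v \in V} \|p_v - p_c\|.
\]

A voter \emph{supports} $c$ in a set $S \subseteq C$ if $c$ is her highest-ranked member of~$S$.
The number of such voters is the \emph{plurality score} of $c$ in $S$, denoted by $n_{c \succeq S}$.
\emph{Instant-Runoff Voting} (IRV) starts with $S = C$ and, as long as $|S| \geq 2$, removes from $S$ a candidate of minimum plurality score in~$S$.
The last candidate is the winner.

Following \cite{durand,pdp}, a set $S$ with $c \in S$ and $|S| \geq 2$ is \emph{violating} for $c$ if
\begin{equation}\label{eq:violating}
n_{c \succeq S} \leq \frac{n}{|S|}.
\end{equation}
A \emph{Super Condorcet Winner} is a candidate with no violating set.
Since the scores in $S$ sum to~$n$, IRV can eliminate $c$ from $S$ only if $S$ is violating for~$c$.

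For $d \geq 1$ and $m \geq 2$, the \emph{Euclidean distortion} $\Dist(d,m)$ is the least $D \geq 1$ such that
\[
\SC(w) \leq D \cdot \min_{c \in C} \SC(c)
\]
for every instance in dimension $d$ with at most $m$ candidates and every candidate $w$ that wins IRV under some tie-breaking.
Our lower bound will hold for all tie-breakings at once, both in the rankings and in the eliminations.

\section{Upper Bound}\label{sec:upper}

We begin with the upper bound, which indicates what a bad instance must look like.

\begin{theorem}\label{thm:upper}
For all $d \geq 1$ and $m \geq 2$,
\[
\Dist(d,m) \leq 6 + 154 \min\{d+2, \ln m\}.
\]
\end{theorem}

The proof relies on a local form of condition~\eqref{eq:violating}.
For a voter $v$ and an integer $k \geq 2$, let $r_k(v)$ be the least $r \geq 0$ such that more than $n/k$ voters are within distance $r$ of~$p_v$.
This radius is nonincreasing in~$k$.

\begin{lemma}\label{lem:local}
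Let $S$ be a violating set for $c$, of size $k$.
For every voter $v$, there is a candidate $c' \in S \setminus \{c\}$ such that
\[
\|p_v - p_{c'}\| \leq \|p_v - p_c\| + 2 r_k(v).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
By~\eqref{eq:violating}, some voter $u$ within distance $r_k(v)$ of $p_v$ supports a candidate $c' \neq c$ in~$S$.
Then
\[
\|p_v - p_{c'}\| \leq r_k(v) + \|p_u - p_{c'}\| \leq r_k(v) + \|p_u - p_c\| \leq 2 r_k(v) + \|p_v - p_c\|. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The bound is nondecreasing in $m$, so we may assume that there are exactly $m$ candidates.
Let $w$ be the winner, let $c^*$ be an optimal candidate, and fix any $R > \SC(c^*)/n$.
By Markov's inequality, the set $V_0$ of voters within distance $4R$ of $p_{c^*}$ has more than $3n/4$ members.
In particular, $r_k(v) \leq 8R$ for all $v \in V_0$ and $k \geq 2$.

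\textbf{Many voters have dense neighborhoods at all scales.}
For $j \geq 0$, let $k_j = 2^{j(d+2)}$ and $R_j = 2^{4-j} R$.
For $j \geq 1$, let $W_j$ be the set of voters $v \in V_0$ with $r_{k_j}(v) > R_j$.
Take a maximal subset of $W_j$ whose pairwise distances exceed~$R_j$.
The balls of radius $R_j/2$ around its members are disjoint and lie in a ball of radius $4R + R_j/2$.
Comparing volumes, this subset has at most $(1 + 8R/R_j)^d \leq 2^{jd}$ members.
The closed balls of radius $R_j$ around them cover $W_j$, and each contains at most $n/k_j$ voters.
Hence $|W_j| \leq 4^{-j} n$, and the set $V^* = V_0 \setminus \bigcup_{j \geq 1} W_j$ satisfies
\[
|V^*| \geq \frac{3n}{4} - \frac{n}{3} = \frac{5n}{12}.
\]
Given $k \geq 2$, choose $j \geq 0$ with $k_j \leq k < k_{j+1}$.
Every $v \in V^*$ then satisfies
\begin{equation}\label{eq:radius}
r_k(v) \leq R_j \leq 32 R \, k^{-1/(d+2)}.
\end{equation}

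\textbf{These voters move little in total.}
Let $\delta_k(v)$ be the distance from $p_v$ to the nearest remaining candidate when $k$ candidates remain.
At the next elimination, this distance can change only for the supporters of the eliminated candidate.
There are at most $n/k$ of them, and by Lemma~\ref{lem:local} the distance of each such voter $v$ grows by at most $2 r_k(v)$.
Write $M = \min\{d+2, \ln m\}$.
By~\eqref{eq:radius} and comparison with an integral,
\[
\sum_{v \in V^*} \bigl(\delta_1(v) - \delta_m(v)\bigr)
\leq 64 n R \sum_{k=2}^m k^{-1-1/(d+2)}
\leq 64 n R M.
\]

\textbf{Cost of the winner.}
We have $\delta_1(v) = \|p_v - p_w\|$ and $\delta_m(v) \leq \|p_v - p_{c^*}\|$.
Therefore
\[
\frac{5n}{12} \, \|p_w - p_{c^*}\|
\leq \sum_{v \in V^*} \bigl(\|p_v - p_w\| + \|p_v - p_{c^*}\|\bigr)
\leq (2 + 64 M) \, n R.
\]
It follows that $\SC(w) \leq \SC(c^*) + n \|p_w - p_{c^*}\| \leq (6 + 154 M) \, nR$.
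We conclude by letting $R$ decrease to $\SC(c^*)/n$.
\end{proof}

The rest of the paper shows that this bound has the right order of magnitude for all $d$ and~$m$.

\section{Steering IRV Away from the Optimum}\label{sec:steering}

The proof above suggests a target.
Each time the number of remaining candidates is divided by a constant, most voters should lose their current candidate and move to one that is farther by a constant.
The difficulty is that distant candidates must survive until most voters reach them.
In this section, we keep them alive with small groups of voters, in the spirit of the manipulation in \cite{pdp}.
From now on, we fix
\[
q = 2^{10}.
\]

\subsection{Ladders and Steering Voters}

Let $h \geq 2$ be a power of two.
A \emph{ladder} of height $h$ consists of a nonempty finite set $Z$ of \emph{types}, disjoint sets $C_1, \ldots, C_h$, and maps $\varphi_t \colon Z \to C_t$ such that:
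\begin{itemize}
\item for every $t \in [h]$ and $c \in C_t$, exactly $|Z|/|C_t|$ types $z$ satisfy $\varphi_t(z) = c$; and
\item $|C_{t+1}| = |C_t|/q$ for every $t < h$.
\end{itemize}
Thus, a ladder is a sequence of balanced partitions of $Z$ with fewer and fewer parts.
The partitions need not be nested.

From a ladder, we build an election.
We add a set $C_0 = \{c_0\}$, take $C = C_0 \cup \cdots \cup C_h$ as the set of candidates, and say that the members of $C_t$ have \emph{level}~$t$.

A \emph{track} is a pair $(\sigma, r)$, where the \emph{stride} $\sigma$ belongs to $\{1, 2, 4, \ldots, h\}$ and $r$ is a residue modulo~$\sigma$, such that the set
\[
\Lambda_{\sigma,r} = \{ t \in [h] : t \equiv r \pmod{\sigma} \}
\]
contains a level greater than $h/2$.
This condition is automatic when $\sigma \leq h/2$.
Define the weights
\[
\mu_1 = 1, \qquad \mu_\sigma = 3 q^{-\sigma/2} \quad \text{for } \sigma \geq 2.
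\]
For each track $(\sigma, r)$ and each type $z$, we create $q^{h/2} \mu_\sigma$ voters with \emph{label} $(\sigma, r, z)$; this number is an integer.
The \emph{own candidates} of such a voter are the candidates $\varphi_t(z)$ with $t \in \Lambda_{\sigma,r}$.

There are $n_0 = q^{h/2} |Z|$ voters of stride~$1$, and each has an own candidate at every level in~$[h]$.
We call the others \emph{steering voters}.
At most $\sigma \mu_\sigma n_0$ voters have stride~$\sigma$.
Since $\sigma \leq 2^{\sigma/2}$ for every stride $\sigma \geq 2$, we have
\begin{equation}\label{eq:weights}
\sum_{\sigma \geq 2} \sigma^5 \mu_\sigma \leq 3 \sum_{\sigma \geq 2} 32^{-\sigma/2} \leq \frac{3}{31},
\end{equation}
where the sums range over strides.
In particular, $n_0 \leq n < 2 n_0$.

\subsection{Steering Lemma}

The next lemma is purely ordinal.
It asks each voter to follow her own candidates, skipping at most one stride ahead of the candidates that are being eliminated.

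\begin{lemma}\label{lem:steering}
In the election built from a ladder of height $h$, suppose that the ranking of every voter, of stride $\sigma$, satisfies the following conditions:
\begin{itemize}
\item[(a)] her own candidates are ranked by increasing level;
\item[(b)] her own candidate of level $s$ is ranked above every candidate of level at least $s - \sigma$ that is not one of her own.
\end{itemize}
Then, for every tie-breaking, the IRV winner has level greater than $h/2$.
\end{lemma}

\begin{proof}
For $0 \leq t \leq h/2$, call a set $S$ \emph{$t$-regular} if $S = A \cup C_{t+1} \cup \cdots \cup C_h$ for some nonempty $A \subseteq C_t$.
We show that IRV eliminates a member of $A$ from every $t$-regular set.
Since $C$ is $0$-regular, it follows by induction that IRV begins by eliminating all of $C_0$, then all of $C_1$, and so on up to $C_{h/2}$.

\textbf{Supports in a regular set.}
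Let $S$ be $t$-regular, and consider a voter with label $(\sigma, r, z)$.
The set $\Lambda_{\sigma,r}$ contains a level greater than~$t$.
The least such level is at most $t + \sigma$, and her own candidate at that level is in~$S$.
Hence her lowest own candidate in $S$ has some level $s \leq t + \sigma$.
All members of $S$ have level at least $t \geq s - \sigma$.
By (a) and (b), she supports her lowest own candidate in~$S$.

\textbf{The current level has low scores.}
Let $t \geq 1$ and $c \in A$.
Only voters whose type satisfies $\varphi_t(z) = c$ can support~$c$.
All types have the same number of voters, so
\begin{equation}\label{eq:low}
n_{c \succeq S} \leq \frac{n}{|C_t|} < \frac{2 n_0}{|C_t|}.
\end{equation}

\textbf{Steering voters keep later levels above it.}
Let $t \geq 1$ and $c \in C_{t+i}$ with $i \geq 1$.
Let $\sigma$ be the power of two with $\sigma/2 \leq i < \sigma$; since $i < h$, we have $2 \leq \sigma \leq h$.
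Let $r$ be the residue of $t+i$ modulo~$\sigma$.
The pair $(\sigma, r)$ is a track: this is automatic if $\sigma \leq h/2$, and if $\sigma = h$, then $t + i > h/2$.
As $t + i - \sigma < t$, the level $t+i$ is the least member of $\Lambda_{\sigma,r}$ that is at least~$t$.
Hence every voter with a label $(\sigma, r, z)$ such that $\varphi_{t+i}(z) = c$ supports~$c$.
This gives
\begin{equation}\label{eq:high}
n_{c \succeq S} \geq \frac{\mu_\sigma n_0}{|C_{t+i}|} = \frac{3 q^{\,i - \sigma/2} \, n_0}{|C_t|} \geq \frac{3 n_0}{|C_t|}.
\end{equation}
By~\eqref{eq:low} and~\eqref{eq:high}, the eliminated candidate belongs to~$A$.

\textbf{The first round.}
The only $0$-regular set is~$C$.
Nobody supports $c_0$ in $C$, since it is not an own candidate of any voter.
The other scores are thus the same as in the $1$-regular set $C \setminus \{c_0\}$.
They are positive at level $1$, thanks to the voters of stride~$1$, and at higher levels by~\eqref{eq:high}.
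Hence $c_0$ is eliminated.
\end{proof}

\subsection{Embedding Theorem}

It remains to obtain conditions (a) and (b) from distances.
A \emph{realization} of a ladder, with \emph{radius} $\rho \geq 1$ and dimension $d_0$, is a family of vectors $a_z$ (for $z \in Z$) and $b_c$ (for $c \in C_1 \cup \cdots \cup C_h$) in $\Reals^{d_0}$ such that $\|a_z\| \leq \rho$, $\|b_c\| = 1$, and, for all $z \in Z$, $t \in [h]$, and $c \in C_t$,
\begin{equation}\label{eq:realization}
\langle a_z, b_c \rangle = 0 \ \text{ if } \varphi_t(z) = c,
\qquad
\langle a_z, b_c \rangle \geq 1 \ \text{ otherwise.}
\end{equation}
In other words, each part of each partition is linearly separated from its complement, with relative margin at least $1/\rho$.

Given a realization, we will place the candidates of level $t$ at distance about $t$ from the origin, and the voters of stride $\sigma$ within distance $O(\rho \sigma^4)$.
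Voters of large stride are thus far away, but they are so few that they hardly affect the social cost.

\begin{theorem}\label{thm:embedding}
If a ladder of height $h$ has a realization with radius $\rho$ and dimension $d_0$, then there is an instance in dimension $d_0 + 2h - 1$, with $1 + \sum_{t \in [h]} |C_t|$ candidates, in which every IRV winner $w$ satisfies
\[
\SC(w) > \frac{h}{24 \rho} \, \SC(c_0).
\]
\end{theorem}

\begin{proof}
We use the voters and candidates of the election built from the ladder.
Extend $\Reals^{d_0}$ by new orthonormal vectors: one vector $e_0$, and one vector $e_{\sigma, r}$ for each stride $\sigma \geq 2$ and each residue $r$ modulo~$\sigma$.
This adds $1 + (2h - 2)$ dimensions.

\textbf{Positions of the candidates.}
Let $\lambda = \bigl(1 + \sum_{\sigma \geq 2} \sigma^{-2}\bigr)^{1/2}$, with the sum over strides, so that $1 \leq \lambda^2 \leq 4/3$.
Define
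\[
u_{c_0} = \lambda e_0,
\qquad
u_c = b_c + \sum_{\sigma \geq 2} \frac{1}{\sigma} \, e_{\sigma,\, t \bmod \sigma}
\quad \text{for } c \in C_t, \ t \geq 1.
\]
All these vectors have norm~$\lambda$.
A candidate $c$ of level $t$ is placed at $p_c = (t+1) \, u_c$.

\textbf{Positions of the voters.}
A voter $v$ with label $(\sigma, r, z)$ is placed at
\[
p_v = -3 \sigma^2 \, \omega_v,
\qquad \text{where} \qquad
\omega_v = a_z + e_0 + \sigma \sum_{r' \neq r} e_{\sigma, r'}.
\]
The sum ranges over the other residues modulo $\sigma$, and is empty when $\sigma = 1$.
We have $\langle \omega_v, u_{c_0} \rangle = \lambda$ and, for $c \in C_t$ with $t \geq 1$,
\[
\langle \omega_v, u_c \rangle = \langle a_z, b_c \rangle + \mathbf{1}\bigl[t \notin \Lambda_{\sigma,r}\bigr].
\]
By~\eqref{eq:realization}, the product $\langle \omega_v, u_c \rangle$ is $0$ if $c$ is an own candidate of $v$, and at least $1$ otherwise.
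For any candidate $c$ of level $t \geq 0$,
\begin{equation}\label{eq:distance}
\|p_v - p_c\|^2 = \|p_v\|^2 + \lambda^2 (t+1)^2 + 6 \sigma^2 (t+1) \langle \omega_v, u_c \rangle.
\end{equation}

\textbf{The rankings satisfy (a) and (b).}
For own candidates, the last term of~\eqref{eq:distance} vanishes, so the distance strictly increases with the level.
This gives~(a).
For (b), consider an own candidate of level $s$ and a candidate of level $t \geq s - \sigma$ that is not an own candidate.
Write $\tau = t + 1 \geq 1$.
Using $2\tau\sigma + \sigma^2 \leq 3\tau\sigma^2$ and $\lambda^2 \leq 4/3$, we get
\[
\lambda^2 (s+1)^2 \leq \lambda^2 (\tau + \sigma)^2 \leq \lambda^2 \tau^2 + 4 \sigma^2 \tau < \lambda^2 \tau^2 + 6 \sigma^2 \tau.
\]
By~\eqref{eq:distance}, the own candidate is strictly closer.
Lemma~\ref{lem:steering} therefore applies to all rankings compatible with the distances.

\textbf{Social costs.}
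The winner $w$ has level greater than $h/2$.
By~\eqref{eq:distance}, it is at distance greater than $h/2$ from every voter, so $\SC(w) > nh/2$.
On the other hand, a voter of stride $\sigma$ satisfies
\[
\|p_v\| \leq 3\sigma^2 \bigl(\rho + 1 + \sigma^{3/2}\bigr) \leq 9 \rho \sigma^4.
\]
Summing over all voters and using~\eqref{eq:weights}, we obtain
\[
\sum_{v \in V} \|p_v\| \leq 9 \rho \, n_0 \Bigl(1 + \sum_{\sigma \geq 2} \sigma^5 \mu_\sigma\Bigr) \leq 10 \rho n.
\]
Since $\|p_{c_0}\| = \lambda \leq 2$, we conclude that $\SC(c_0) \leq 12 \rho n$.
\end{proof}

In this instance, Equation~\eqref{eq:distance} also shows that each voter prefers $c_0$ to every other candidate that is not one of her own.
Thus $c_0$ beats each $c \in C_t$, $t \geq 1$, with at most $n/|C_t|$ dissenting voters.
When $|C_h| > 2$, it is a Condorcet winner, although it is as far as possible from being a Super Condorcet Winner: its score in $C$ is zero.

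\section{Ladders of Bounded Radius}\label{sec:ladders}

By Theorem~\ref{thm:embedding}, it suffices to find ladders of height $h$ with $2^{O(h)}$ candidates and a realization of dimension $O(h)$ and radius $O(1)$.
Section~\ref{sec:nested} shows that ladders coming from trees do not qualify.
Section~\ref{sec:curves} constructs suitable ladders from algebraic curves.
Section~\ref{sec:main} combines our results.

\subsection{Nested Ladders: An Obstruction}\label{sec:nested}

Call a ladder \emph{nested} if $\varphi_{t+1}(z)$ is determined by $\varphi_t(z)$ for every $t < h$.
The simplest example is a complete $q$-ary tree, whose leaves are the types and in which $\varphi_t(z)$ is the ancestor of $z$ at height~$t$.
The following martingale argument is of a kind familiar from the geometry of Banach spaces.

\begin{proposition}\label{prop:nested}
Every realization of a nested ladder of height $h$, in any dimension, has radius at least $\frac{1}{2} \sqrt{h-1}$.
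\end{proposition}

\begin{proof}
Let $z$ be a uniformly random type, and let $M_t = \mean[a_z \mid \varphi_t(z)]$.
Fix $t < h$ and let $c = \varphi_t(z)$.
By~\eqref{eq:realization}, $\langle M_t, b_c \rangle = 0$.
The vector $M_{t+1}$ is an average over a part of the next partition, in which only a fraction $1/q$ of the types are mapped to $c$ by~$\varphi_t$.
Hence $\langle M_{t+1}, b_c \rangle \geq 1 - 1/q$, and so $\|M_t - M_{t+1}\| \geq 1/2$.
Because the partitions are nested, $M_h, \ldots, M_1$ is a martingale, and its increments are orthogonal.
Therefore
\[
\rho^2 \geq \mean \|M_1\|^2 \geq \sum_{t=1}^{h-1} \mean \|M_t - M_{t+1}\|^2 \geq \frac{h-1}{4}. \qedhere
\]
\end{proof}

A ladder of height $h$ has at least $q^{h-1}$ candidates.
With nested ladders, the bound of Theorem~\ref{thm:embedding} is thus never better than $O(\sqrt{\log m})$.

\subsection{Ladders from Algebraic Curves}\label{sec:curves}

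We now use partitions that cross each other.
To build intuition, let a type be a pair $(x,y)$ of polynomials of bounded degree over~$\Field_q$.
For a polynomial $f$, the value of $y - fx$ partitions the types into parallel lines of slope~$f$, and the degree of $f$ controls the number of lines.
Moreover, the equation $y - fx = c$ can be tested by evaluating it at a random point, which involves only a few elements of~$\Field_q$.
This test yields a realization whose radius depends only on~$q$.
However, it requires more evaluation points than the degree, and $\Field_q$ has only $q$ of them.
We therefore replace polynomials by functions on a curve with many rational points.

\begin{theorem}\label{thm:curves}
Let $h = 32^i$ with $i \geq 1$.
There is a ladder of height $h$ with $\sum_{t \in [h]} |C_t| < 2^{90h}$ that has a realization with radius $2^{11}$ and dimension $2^{24} h$.
\end{theorem}

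The proof uses two classical results, which we state in the form needed here.

\begin{lemma}[Garcia and Stichtenoth \cite{gs}]\label{lem:tower}
For every prime power $\ell$ and every $i \geq 1$, there is an algebraic function field in one variable, with full constant field $\Field_{\ell^2}$, that has genus less than $\ell^i$ and at least $(\ell - 1)\ell^i$ rational places.
\end{lemma}

\begin{lemma}[see {\cite[Chapter~1]{stichtenoth}}]\label{lem:rr}
Let $F$ be an algebraic function field in one variable, of genus $g$ and with full constant field $\Field_q$, and let $P_\infty$ be a rational place.
For $k \geq 0$, let $L_k$ be the $\Field_q$-vector space of functions in $F$ with no pole outside $P_\infty$ and a pole of order at most $k$ at~$P_\infty$.
Then:
\begin{enumerate}
\item $\dim L_k = k + 1 - g$ whenever $k \geq 2g - 1$;
\item a nonzero function in $L_k$ vanishes at no more than $k$ rational places.
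\end{enumerate}
\end{lemma}

The first item of Lemma~\ref{lem:rr} is a case of the Riemann--Roch theorem.
The second holds because a nonzero function has as many zeros as poles, counted with degree and multiplicity.

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
Apply Lemma~\ref{lem:tower} with $\ell = 32$, so that $\ell^2 = q$.
We obtain a function field over $\Field_q$ of genus $g < h$ with at least $31h$ rational places.
Let $N = 16h$, and choose distinct rational places $P_\infty, P_1, \ldots, P_N$.
Evaluation at each $P_j$ with $j \in [N]$ takes values in $\Field_q$, and respects sums and products of functions with no pole outside~$P_\infty$.

\textbf{The ladder.}
For $t \in [h]$, we have $3h - t \geq 2h > 2g$.
By Lemma~\ref{lem:rr}, there is a function $f_t \in L_{3h-t} \setminus L_{3h-t-1}$, whose pole at $P_\infty$ has order exactly $3h - t$.
Define
\[
Z = L_{5h} \times L_{5h},
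\qquad
C_t = L_{8h-t},
\qquad
\varphi_t(x,y) = y - f_t \, x,
\]
where the sets $C_t$ are taken as disjoint copies.
The map $\varphi_t$ is linear, and it takes values in $L_{8h-t}$ because pole orders add under multiplication.

\textbf{The partitions are balanced.}
A pair $(x,y) \in Z$ is in the kernel of $\varphi_t$ if and only if $y = f_t x$.
For $x \in L_{5h}$, the product $f_t x$ lies in $L_{5h}$ if and only if $x \in L_{2h+t}$.
The kernel is thus isomorphic to $L_{2h+t}$.
By Lemma~\ref{lem:rr}, the rank of $\varphi_t$ is
\[
2(5h + 1 - g) - (2h + t + 1 - g) = 8h - t + 1 - g = \dim L_{8h-t}.
\]
Hence $\varphi_t$ is onto, and all its fibers have the same size.
Furthermore, $|C_t| = q^{8h-t+1-g}$.
It follows that $|C_{t+1}| = |C_t|/q$ and that $\sum_t |C_t| \leq 2 q^{8h} < q^{9h} = 2^{90h}$.

\textbf{The realization.}
We index the coordinates by the triples $(j, \alpha, \beta) \in [N] \times \Field_q \times \Field_q$, so the dimension is $N q^2 = 2^{24} h$.
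For $c \in C_t$ and $z = (x,y) \in Z$, let
\begin{align*}
b_c(j, \alpha, \beta) &= \frac{1}{\sqrt{N}} \, \mathbf{1}\bigl[\alpha = f_t(P_j) \text{ and } \beta = c(P_j)\bigr], \\
a_z(j, \alpha, \beta) &= \frac{2}{\sqrt{N}} \, \mathbf{1}\bigl[y(P_j) - \alpha \, x(P_j) \neq \beta\bigr].
\end{align*}
The vector $b_c$ has one nonzero coordinate for each $j$, so $\|b_c\| = 1$.
The vector $a_z$ has $q(q-1)$ of them for each $j$, so $\|a_z\| \leq 2q = 2^{11}$.
Finally,
\[
\langle a_z, b_c \rangle = \frac{2}{N} \, \bigl| \{ j \in [N] : (\varphi_t(z) - c)(P_j) \neq 0 \} \bigr|.
\]
If $\varphi_t(z) = c$, this is zero.
Otherwise, $\varphi_t(z) - c$ is a nonzero member of $L_{8h-t}$.
By Lemma~\ref{lem:rr}, it vanishes at fewer than $8h = N/2$ of the places $P_j$, so the inner product is at least~$1$.
This proves~\eqref{eq:realization}.
\end{proof}

\subsection{Euclidean Distortion of IRV}\label{sec:main}

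Theorems~\ref{thm:embedding} and~\ref{thm:curves} provide instances that match Theorem~\ref{thm:upper}, which gives our main result.

\begin{corollary}\label{cor:main}
There are absolute constants $\kappa_1, \kappa_2 > 0$ such that, for all $d \geq 1$ and $m \geq 2$,
\[
\kappa_1 \min\{d, \ln m\} \leq \Dist(d,m) \leq \kappa_2 \min\{d, \ln m\}.
\]
The lower bound holds for every way of breaking ties.
\end{corollary}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:upper}, since $d + 2 \leq 3d$ and $\min\{d, \ln m\} \geq \ln 2$.

For the lower bound, let $H = \min\{2^{-25} d, \ (\log_2 m)/90\}$.
If $H < 32$, then $\min\{d, \ln m\}$ is bounded by an absolute constant, and it suffices to recall that the distortion is at least~$1$.
Otherwise, let $h$ be the largest power of $32$ not exceeding $H$, so that $h > H/32$.
Theorems~\ref{thm:embedding} and~\ref{thm:curves} give an instance with at most $2^{90h} \leq m$ candidates, in dimension $2^{24} h + 2h - 1 \leq d$.
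We view it as an instance in $\Reals^d$ by adding zero coordinates.
Every IRV winner $w$ of this instance satisfies
\[
\frac{\SC(w)}{\SC(c_0)} > \frac{h}{24 \cdot 2^{11}} > 2^{-21} H. \qedhere
\]
\end{proof}

With an unrestricted number of candidates, the distortion of IRV in $\Reals^d$ is therefore $\Theta(d)$.
With $m$ candidates, the upper bound $O(\log m)$ that Skowron and Elkind \cite{se} proved for all metric spaces is already attained, up to a constant factor, in a Euclidean space of dimension $O(\log m)$.

\section{Future Work}\label{sec:future}

The exact distortion of IRV on the line and in the plane is not determined by our results, and the constants in Corollary~\ref{cor:main} leave much room for improvement.
It would also be interesting to know whether ladders of bounded radius can be built without algebraic geometry.
Finally, the proof of Theorem~\ref{thm:upper} applies to every norm on $\Reals^d$, whereas our lower bound uses the inner product.
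We do not know whether the distortion of IRV is $\Omega(d)$ in every normed space of dimension~$d$, or whether some norms are more favorable.

\end{document}
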